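# The sharp form of the Doležal–Kubiś dichotomy for independent sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doležal and Kubiś proved that, for countably many $F_\sigma$ relations on a completely metrizable space of weight $\kappa$, either the Cantor–Bendixson ranks of independent sets are bounded below $\kappa^+$, or there is a perfect independent set. We weaken all three hypotheses. "Countably many" can be replaced by "fewer than $\mathfrak d$". More generally, a Menger covering condition suffices in place of "$F_\sigma$". Completeness can be replaced by the Miller property. Each replacement is optimal in a precise sense. We also strengthen the conclusion: for fewer than $\mathfrak d$ many $F_\sigma$ relations on a complete space, every countable dense-in-itself independent set is dense in an independent Baire space that contains Cantor sets everywhere. This answers two questions of Medini, Repovš and Zdomskyy in ZFC.

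## 1. Introduction

Let $\mathcal R$ be a family of finitary relations on a space $X$. Write $D_n(\mathcal R)$ for the set of injective $n$-tuples that belong to some $n$-ary member of $\mathcal R$. A set $A\subseteq X$ is *independent* if $A^n\cap D_n(\mathcal R)=\emptyset$ for all $n\ge1$. We write $A^{(\gamma)}$ for the $\gamma$-th Cantor–Bendixson derivative of the subspace $A$. A space is *crowded* if it is nonempty and has no isolated points.

Let $\kappa$ be infinite and let $X$ have weight at most $\kappa$. We say that *the dichotomy holds* for $\mathcal R$ if one of the following mutually exclusive statements is true.

* **(S)** There is $\gamma<\kappa^+$ such that $A^{(\gamma)}=\emptyset$ for every independent set $A$.
* **(P)** There is an independent Cantor set.

The cardinals $\mathfrak b$, $\mathfrak d$, $\operatorname{cov}(\mathcal M)$ and $\operatorname{non}(\mathcal M)$ have their usual meanings [3]. Recall that $\mathfrak b\le\operatorname{non}(\mathcal M)$ and $\aleph_1\le\operatorname{cov}(\mathcal M)\le\mathfrak d$, and that each of these inequalities is consistently strict.

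### Previous results

Extending a result of Kubiś [11], Doležal and Kubiś [6, Theorem 1.1] proved that the dichotomy holds for every countable family of $F_\sigma$ relations on a completely metrizable space. To my knowledge this is the strongest previous form of the dichotomy for metrizable spaces. Sziráki and Väänänen [17] proved a related result in the different setting of generalized Baire spaces. For unary relations on Polish spaces the relevance of $\mathfrak d$ is known; see [4] on perfect subsets of intersections of $\aleph_1$ open sets.

More is known about *meager* relations on a crowded Polish space. The theorem of Mycielski and Kuratowski [16, 14] gives an independent Cantor set for fewer than $\operatorname{cov}(\mathcal M)$ relations, and that bound is optimal. Building on Banakh and Zdomskyy [1], Medini, Repovš and Zdomskyy [15] proved the following.

* Countably many meager relations have a nowhere meager independent set, of any prescribed size between $\operatorname{cof}(\mathcal M)$ and $\mathfrak c$.
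* If $\mathfrak d=\mathfrak c$, then fewer than $\operatorname{cov}(\mathcal M)$ meager relations have a dense independent set that is *completely Baire*, meaning that all its closed subspaces are Baire. The proof adds one point at a time, using a lemma valid for fewer than $\mathfrak d$ relations.

They asked whether ZFC gives a nowhere meager independent set for fewer than $\operatorname{cov}(\mathcal M)$ relations, and whether $\operatorname{cof}(\mathcal M)$ can be lowered to $\operatorname{non}(\mathcal M)$ [15, Questions 1 and 2].

### New results

A metrizable space has the *Miller property* [13] if each of its countable crowded subsets contains a crowded set with compact closure. Completely metrizable spaces have this property, and ZFC provides separable examples that are not completely metrizable [18].

A space is *Menger* if for every sequence $(\mathcal U_n)$ of open covers there are finite $\mathcal V_n\subseteq\mathcal U_n$ such that $\bigcup_n\mathcal V_n$ is a cover. Call $M\subseteq Z$ *Menger on compacta* if $M\cap K$ is Menger for every compact $K\subseteq Z$. Call $\mathcal R$ *admissible* if each $D_n(\mathcal R)$ is Menger on compacta in $X^n$.

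Every family of fewer than $\mathfrak d$ many $F_\sigma$ relations is admissible, and so is every countable family of Menger relations (see Section 2). The second class is not contained in the first. Indeed, ZFC provides a Menger set of reals of size $\mathfrak d$ without perfect subsets [2], and such a set is not a union of fewer than $\mathfrak d$ closed sets.

**Theorem A.** *Let $X$ be a metrizable space of weight at most $\kappa$ with the Miller property. Then the dichotomy holds for every admissible family $\mathcal R$, and in particular for every family of fewer than $\mathfrak d$ many $F_\sigma$ relations.*

*More precisely, there is $\gamma<\kappa^+$ with the following property. If $A$ is independent and $U_1,\dots,U_k$ ($k\geq1$) are open sets that all meet $A^{(\gamma)}$, then some independent Cantor set is contained in $\bigcup_iU_i$ and meets every $U_i$.*

The hypotheses are optimal.

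**Theorem B.**

1. *If a metrizable space lacks the Miller property, then the dichotomy fails on it for an admissible family consisting of one unary relation.*
2. *If a metrizable space contains a Cantor set, then the dichotomy fails on it for a family of $\mathfrak d$ closed unary relations.*
3. *Let $\Gamma$ be a class of subsets of compact metrizable spaces that is closed under images and preimages by continuous maps between such spaces. If $\Gamma$ contains a non-Menger set, then the dichotomy fails for a unary relation on $2^\omega$ that belongs to $\Gamma$.*

Thus the Miller property characterizes the metrizable spaces for which Theorem A is true. On every non-scattered completely metrizable space, the least number of $F_\sigma$ relations for which the dichotomy can fail is exactly $\mathfrak d$. Both the $F_\sigma$ sets and the Menger sets have the closure properties in (3), and the Menger sets form the largest such class that satisfies the dichotomy.

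The next theorem strengthens (P).

**Theorem C.** *Let $X$ be completely metrizable, let $\mathcal R$ consist of $\lambda<\mathfrak d$ many $F_\sigma$ relations, and let $Q$ be a countable crowded independent set. Then there is an independent set $F$ with $Q\subseteq F\subseteq\overline Q$ such that:*

* *(a) every nonempty relatively open subset of $F$ contains a Cantor set;*
* *(b) some subset of $F$ of size at most $\max(\lambda,\operatorname{non}(\mathcal M))$ is nowhere meager in $\overline Q$. In particular, $F$ is a Baire space.*

*Suppose moreover that $\operatorname{cof}([\mathfrak d]^{\omega},\subseteq)=\mathfrak d$, or that $\lambda<\mathfrak b$ and a non-meager P-filter exists. Then there is also a completely Baire independent set between $Q$ and $\overline Q$.*

**Corollary D.** *Let $\mathcal R$ consist of $\lambda<\operatorname{cov}(\mathcal M)$ meager relations on a crowded Polish space. For every cardinal $\nu$ with $\max(\lambda,\operatorname{non}(\mathcal M))\le\nu\le\mathfrak c$, there is a nowhere meager independent set of size $\nu$. Under either additional hypothesis of Theorem C, there is a dense completely Baire independent set.*

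This answers both questions from [15] affirmatively. It also weakens the hypothesis $\mathfrak d=\mathfrak c$ used there, since $\operatorname{cof}([\mathfrak d]^\omega,\subseteq)=\mathfrak d$ follows from $\mathfrak d=\mathfrak c$ and also from $\mathfrak d<\aleph_\omega$. I do not know whether the completely Baire conclusion holds in ZFC. All the other conclusions are proved in ZFC.

## 2. Standard facts

Open and closed balls are denoted by $B(x,r)$ and $\bar B(x,r)$.

**(F1)** Compact spaces are Menger. The Menger property is preserved by closed subspaces, continuous images, countable unions, and products with compact spaces.

**(F2)** A separable metrizable space that is a union of fewer than $\mathfrak d$ compact sets is Menger. To see this, take the given covers to be countable and enumerate them. Each compact piece is covered by the first $f(n)$ members of the $n$-th cover, for some $f\in\omega^\omega$. A function not eventually dominated by any of these $f$ selects the required finite subfamilies. On the other hand, $\omega^\omega$, and hence every analytic set, is a union of at most $\mathfrak d$ compact sets.

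The injective tuples form an open, hence $F_\sigma$, subset of $X^n$. So (F1) and (F2) give the two classes of admissible families mentioned in the introduction.

**(F3)** A Polish Menger space is $\sigma$-compact (Hurewicz [7]).

**(F4)** A metrizable space is completely Baire if and only if it has no closed countable crowded subspace. This is due to Hurewicz in the separable case; see [5] for the general case.

**(F5)** For compact metrizable $K$, the Vietoris hyperspace $\mathcal K(K)$ of nonempty compact subsets is compact metrizable. If $K$ is crowded, the crowded members of $\mathcal K(K)$ form a dense $G_\delta$ set [9, §4.F and 8.8].

**(F6)** Filters are proper filters on $\omega$ that contain the cofinite sets. By Talagrand's criterion, a filter is non-meager if and only if, for every partition of $\omega$ into finite sets, some member of the filter misses infinitely many pieces. There is a non-meager filter with a base of size $\mathfrak b$. See [3, Section 9] for both results. A *P-filter* is a filter in which every countable subfamily has a lower bound modulo finite sets.

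## 3. Proof of Theorem A

We define a derivative on finite independent sets and then apply the Baire category theorem twice, first in $X^\omega$ and then in a hyperspace. The hyperspace method goes back to Kuratowski [14]. The link between Menger complements and completely Baire hyperspaces, which corresponds to unary relations, is due to Gartside, Medini and Zdomskyy; see [10, Corollary 1.2].

### The Miller property

**Lemma 1.** *Completely metrizable spaces have the Miller property. If a metrizable space $X$ has the Miller property, so does $X^\omega$.*

*Proof.* Let $Q$ be a crowded subset of a complete metric space. Start with a singleton $a_0\subseteq Q$. Obtain $a_{n+1}$ from $a_n$ by adding, for each point of $a_n$, another point of $Q$ within distance $2^{-n}$ of it. Then $\bigcup_na_n$ is crowded and totally bounded. This proves the first assertion.

Now let $X$ have the Miller property.

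*Claim.* If $Q$ is a countable crowded metric space, $\pi:Q\to X$ is continuous, and $a\subseteq Q$ is finite, then there is a crowded $Q'$ with $a\subseteq Q'\subseteq Q$ such that $\pi[Q']$ is relatively compact.

First let $a=\emptyset$. If $\pi$ is constant on a nonempty open set, take that set. Otherwise we can choose recursively, for $s\in2^{<\omega}$, points $q_s$ and open sets $V_s\subseteq Q$ and $W_s\subseteq X$ such that:

* $q_s\in V_s$, $\operatorname{diam}V_s\le2^{-|s|}$ and $\pi[V_s]\subseteq W_s$;
* $q_{s0}=q_s$, and $V_{si}\subseteq V_s$ and $W_{si}\subseteq W_s$ for $i=0,1$;
* $W_{s0}\cap W_{s1}=\emptyset$.

The set $Q^*=\{q_s:s\in 2^{<\omega}\}$ is crowded. For $q\in Q^*$, the condition $\pi(q)\in W_s$ implies $q\in V_s$. Hence $\pi|Q^*$ is a homeomorphic embedding. Apply the Miller property to $\pi[Q^*]$ and pull the resulting set back to $Q^*$.

Next let $a=\{p\}$. By the first case, for each $j$ there is a crowded set
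$$Q_j\subseteq B(p,2^{-j})\cap\pi^{-1}[B(\pi(p),2^{-j})]$$
with relatively compact image. Then $\{p\}\cup\bigcup_jQ_j$ is as required. For general $a$, take a finite union of such sets. This proves the claim.

Let $Q_0\subseteq X^\omega$ be countable and crowded, and let $a_0\subseteq Q_0$ be a singleton. Given a finite set $a_n\subseteq Q_n$, the claim provides a crowded $Q_{n+1}$ with $a_n\subseteq Q_{n+1}\subseteq Q_n$ whose $n$-th projection is relatively compact. Choose a finite $a_{n+1}$ with $a_n\subseteq a_{n+1}\subseteq Q_{n+1}$ such that every point of $a_n$ is within $2^{-n}$ of another point of $a_{n+1}$. Then $\bigcup_na_n$ is crowded and is contained in every $Q_n$. It is relatively compact by Tychonoff's theorem. ∎

**Lemma 2.** *If a metrizable space $Z$ has the Miller property and $M\subseteq Z$ is Menger on compacta, then $Z\setminus M$ is completely Baire.*

*Proof.* Otherwise, by (F4), some countable crowded set $Q$ is closed in $Z\setminus M$. Choose a crowded $Q'\subseteq Q$ whose closure $C$ in $Z$ is compact. Then $C$ is crowded and $Q'\subseteq C\setminus M\subseteq Q$. So $C\setminus M$ is countable and dense in $C$.

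It follows that $C\cap M$ is Polish. It is also Menger, hence $\sigma$-compact by (F3). Its compact subsets are nowhere dense in $C$, since they miss $Q'$. Thus the nonempty compact space $C$ is meager in itself, a contradiction. ∎

**Lemma 3.** *Let $\mathcal R$ be an admissible family on a metrizable space $X$.*

1. *The set $N$ of sequences whose range is not independent is Menger on compacta in $X^\omega$.*
2. *For compact $K\subseteq X$, the non-independent members of $\mathcal K(K)$ form a Menger space.*

*Proof.* Write $D_n=D_n(\mathcal R)$.

(1) The set $N$ is the union of the countably many sets $p^{-1}[D_n]$, where $p$ has the form $p(x)=(x_{i_1},\dots,x_{i_n})$. For compact $C\subseteq X^\omega$, the set $C\cap p^{-1}[D_n]$ is the projection of the closed subset $\{(x,y):y=p(x)\}$ of $C\times(p[C]\cap D_n)$. Apply (F1).

(2) The set in question is the union, over $n$, of the projections of the closed subsets $\{(L,y):y\in L^n\}$ of $\mathcal K(K)\times(K^n\cap D_n)$. Apply (F1) again. ∎

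### A derivative on finite sets

Fix a compatible metric $d$ on $X$. For finite sets $a,b\subseteq X$, say that $b$ *$\varepsilon$-splits* $a$ if $|b\cap B(x,\varepsilon)|\ge2$ for every $x\in a$. The following lemma needs no assumption on the relations.

**Lemma 4.** *Let $\mathcal R$ be any family of relations on a metric space of weight at most $\kappa$. There are $\gamma<\kappa^+$ and a possibly empty family $\mathcal A$ of nonempty finite independent sets such that:*

1. *for every $a\in\mathcal A$ and $\varepsilon>0$, some $b\in\mathcal A$ $\varepsilon$-splits $a$;*
2. *if $A$ is independent, then every nonempty finite subset of $A^{(\gamma)}$ belongs to $\mathcal A$.*

*Proof.* Let $\mathcal A_0$ consist of all nonempty finite independent sets. Put
$$\mathcal A_{\alpha+1}=\{a\in\mathcal A_\alpha:\text{for every }\varepsilon>0\text{ some }b\in\mathcal A_\alpha\ \varepsilon\text{-splits }a\},$$
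and take intersections at limit stages. Fix a base of size at most $\kappa$.

Suppose that for every $\alpha<\kappa^+$ there is $a_\alpha\in\mathcal A_\alpha\setminus\mathcal A_{\alpha+1}$. Choose $\varepsilon_\alpha>0$ such that no member of $\mathcal A_\alpha$ $\varepsilon_\alpha$-splits $a_\alpha$. For each $x\in a_\alpha$ choose a basic neighborhood of $x$ inside $B(x,\varepsilon_\alpha/2)$, and let $\mathcal V_\alpha$ be the finite family of these neighborhoods.

The set $a_\alpha$ meets every member of $\mathcal V_\alpha$. No $a\in\mathcal A_{\alpha+1}$ does so, because a member of $\mathcal A_\alpha$ that $(\varepsilon_\alpha/2)$-splits such an $a$ would $\varepsilon_\alpha$-split $a_\alpha$. Hence $\mathcal V_\alpha\ne\mathcal V_\beta$ whenever $\alpha<\beta<\kappa^+$. This is impossible, as the base has at most $\kappa$ finite subsets.

So $\mathcal A_\gamma=\mathcal A_{\gamma+1}$ for some $\gamma<\kappa^+$, and $\mathcal A=\mathcal A_\gamma$ satisfies (1).

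Let $A$ be independent. For every $\varepsilon>0$, each finite subset of $A^{(\alpha+1)}$ is $\varepsilon$-split by a finite subset of $A^{(\alpha)}$. By induction on $\alpha$, every nonempty finite subset of $A^{(\alpha)}$ lies in $\mathcal A_\alpha$. This gives (2). ∎

### Completion of the proof

Take $\gamma$ and $\mathcal A$ from Lemma 4. Suppose that $A$ is independent and that the open sets $U_1,\dots,U_k$ all meet $A^{(\gamma)}$.

*Step 1: a crowded independent set.* Let $E\subseteq X^\omega$ consist of the sequences whose range belongs to $\mathcal A$. Let $T$ be the closure of $E$ in $X^\omega\setminus N$, with $N$ as in Lemma 3. By Lemmas 1–3, $T$ is a Baire space. For $i,m\in\omega$ consider the open set
$$O_{i,m}=\{x\in T:\exists j\ \ 0<d(x_i,x_j)<2^{-m}\}.$$

Each $O_{i,m}$ is dense in $T$. Indeed, let $x\in E$, $l>i$ and $0<\varepsilon<2^{-m-1}$. Choose $b\in\mathcal A$ that $\varepsilon$-splits the range of $x$. There is a sequence $y$ with range $b$ such that $d(y_j,x_j)<\varepsilon$ for all $j<l$. The ball $B(x_i,\varepsilon)$ contains $y_i$ and another point of $b$, so $y\in E\cap O_{i,m}$.

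By Lemma 4(2), the open set $\{x\in T:x_i\in U_i\text{ for }1\le i\le k\}$ is nonempty. It therefore contains a point of $\bigcap_{i,m}O_{i,m}$. The range $Q$ of that point is countable, crowded and independent, and it meets every $U_i$.

*Step 2: a Cantor set.* For each $i$, choose an open set $V_i$ that meets $Q$ and satisfies $\overline{V_i}\subseteq U_i$. The Miller property gives a crowded $Q_i\subseteq Q\cap V_i$ with compact closure. The set $K=\bigcup_i\overline{Q_i}$ is compact and crowded, and it is contained in $\bigcup_iU_i$.

Let $\mathcal I$ be the set of independent members of $\mathcal K(K)$. It is dense in $\mathcal K(K)$, since it contains all nonempty finite subsets of $Q\cap K$. It is a Baire space by Lemmas 1–3. By (F5), the crowded members of $\mathcal I$ are therefore dense in $\mathcal K(K)$.

Choose such a member $P$ that meets every $U_i$, and choose a Cantor set inside each $P\cap U_i$. The union of these finitely many Cantor sets is the required independent Cantor set.

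In particular, if (P) fails, then taking $k=1$ and $U_1=X$ shows that $A^{(\gamma)}=\emptyset$ for every independent $A$. This proves Theorem A. ∎

The consequences drawn in [6] improve accordingly. For example, the dichotomy holds for independence with respect to any set of equations in a completely metrizable topological algebra with fewer than $\mathfrak d$ operations. This is because there are fewer than $\mathfrak d$ equations and each defines a closed relation. We also obtain the following extension of [6, Theorem 2.2].

**Corollary 5.** *Let a Hausdorff space $X$ be a continuous image of a metrizable space $Z$ of weight at most $\kappa$ with the Miller property. If a family of fewer than $\mathfrak d$ many $F_\sigma$ relations on $X$ has an independent set of size greater than $\kappa$, then it has an independent Cantor set.*

*Proof.* Pull the relations back along a continuous surjection $f:Z\to X$, and add the closed relation $f(z)=f(z')$. Choosing one preimage of each point of the given independent set produces an independent subset of $Z$ of size greater than $\kappa$. This set is not scattered, since scattered spaces of weight at most $\kappa$ have size at most $\kappa$. Theorem A gives an independent Cantor set $P\subseteq Z$. Then $f|P$ is injective, and $f[P]$ is an independent Cantor set. ∎

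## 4. Proof of Theorem B

In each part we arrange that the independent sets are exactly the subsets of a countable crowded set $Q$. Both (S) and (P) then fail.

**(1)** Let $Q\subseteq X$ be a countable crowded set none of whose crowded subsets has compact closure. For compact $K\subseteq X$, the set $K\cap Q$ is scattered. Scattered subsets of metrizable spaces are $G_\delta$, so $K\setminus Q$ is $\sigma$-compact. Hence the unary relation $X\setminus Q$ forms an admissible family.

**(2)** Let $C\subseteq X$ be a Cantor set and let $Q$ be countable and dense in $C$. The set $X\setminus C$ is $F_\sigma$, and $C\setminus Q$ is a union of $\mathfrak d$ compact sets by (F2). Thus $X\setminus Q$ is a union of $\mathfrak d$ closed sets. Take these as the relations.

**(3)** Let $M\in\Gamma$ be a non-Menger subset of a compact metrizable space $Z$. There are open sets $U_{n,m}\subseteq Z$, increasing in $m$, such that $M\subseteq\bigcup_mU_{n,m}$ for each $n$, while $M\not\subseteq\bigcup_nU_{n,g(n)}$ for each $g\in\omega^\omega$. The set
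$$H=\{(z,g)\in Z\times(\omega+1)^\omega:\ \forall n,m\in\omega\ \ (z\in U_{n,m}\Rightarrow g(n)\le m)\}$$
is compact. Let $M'\subseteq H$ be the preimage of $M$ under the first projection, so that $M'\in\Gamma$.

The second projection maps $M'$ onto $\omega^\omega$. Indeed, if $(z,g)\in M'$, then every $g(n)$ is finite. Conversely, for $g\in\omega^\omega$, any $z\in M\setminus\bigcup_nU_{n,g(n)}$ satisfies $(z,g)\in M'$.

Compose this projection with the continuous map $(\omega+1)^\omega\to2^\omega$ given by
$$g\mapsto0^{g(0)}\,1\,0^{g(1)}\,1\cdots,$$
where the output ends with $0^\omega$ at the first infinite value of $g$, if there is one. The image of $M'$ is $2^\omega\setminus Q$, where $Q$ is the set of eventually zero sequences. Hence $2^\omega\setminus Q\in\Gamma$. ∎

**Remark.** Step 1 of the proof of Theorem A also fails for $\mathfrak d$ relations. On $\mathcal K(2^\omega)\times2^\omega$ take the unary relation "$K$ is uncountable or $x\notin K$" and the binary relation "$K\ne K'$". Both are analytic, so by (F2) they can be replaced by $\mathfrak d$ compact relations. The independent sets are the subsets of the sets $\{K\}\times K$ with $K$ countable and compact. They are all scattered, but their ranks are unbounded in $\omega_1$.

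Corollary 5 fails at $\mathfrak d$ as well. There is a $G_\delta$ relation on $2^\omega$ with an uncountable independent set and no perfect one (Shelah; see Kubiś and Vejnar [12]), and it is a union of $\mathfrak d$ compact relations.

## 5. Proofs of Theorem C and Corollary D

The independent set will be the lower limit, along a filter, of a sequence of open sets. Non-meager filters are used in a different construction in [15]. The use of gaps in the next lemma adapts an argument of Miller, in the form given in [13, Section 2].

**Lemma 6.** *Let $U_n$ ($n\in\omega$) be open subsets of a complete metric space, and let $\mathcal F$ be a non-meager filter with a base $\mathcal E$ of size $\mu$. Put*
$$F=\{y:\{n:y\in U_n\}\in\mathcal F\}.$$
*Let $S$ be a countable crowded set. Suppose there is $W\in\mathcal F$ such that each $s\in S$ lies in $U_n$ for all but finitely many $n\in W$. Then:*

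1. *for every open $V$ that meets $S$, the set $F\cap\overline S\cap V$ contains a Cantor set;*
2. *some subset of $F\cap\overline S$ of size at most $\max(\mu,\operatorname{non}(\mathcal M))$ is nowhere meager in $\overline S$.*

*Proof.* Enumerate $S=\{s_j:j\in\omega\}$ and put
$$S_n=\{s_j: j\le n,\ s_j\in U_m\text{ for all }m\in W\text{ with }m\ge n\}.$$
These finite sets increase to $S$. Choose $\delta_n>0$ with $\delta_{n+1}\le\delta_n/2$ such that $\bar B(s,\delta_n)\subseteq U_n$ whenever $n\in W$ and $s\in S_n$. If $A\in\mathcal F$ and $A\subseteq W$, then the closed set
$$C_A=\overline S\cap\bigcap_{n\in A}\ \bigcup_{s\in S_n}\bar B(s,\delta_n)$$
is contained in $F$.

*Constructing points of $C_A$.* Let $\Omega=\prod_nS^{S_n}$, where each factor is discrete. This space is homeomorphic to $\omega^\omega$. Let $A=\{a_0<a_1<\cdots\}$ be as above, and let $s\in S_{a_0}$ and $e\in\Omega$. Define $z_i\in S_{a_i}$ by $z_0=s$ and
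$$z_{i+1}=\begin{cases}e_{a_i}(z_i)&\text{if }e_{a_i}(z_i)\in S_{a_{i+1}}\text{ and }d(e_{a_i}(z_i),z_i)\le\delta_{a_i}/2,\\ z_i&\text{otherwise.}\end{cases}$$
This sequence converges to a point $z=z(A,s,e)$, and
$$d(z,z_i)\le\sum_{j\ge i}\delta_{a_j}/2\le\delta_{a_i}\quad\text{for all }i.\tag{$*$}$$
Hence $z\in C_A$.

Fix a non-meager set $\Omega_0\subseteq\Omega$ of size $\operatorname{non}(\mathcal M)$, and put
$$F_0=\{z((E\cap W)\setminus m,\,s,\,e):E\in\mathcal E,\ m\in\omega,\ s\in S_m,\ e\in\Omega_0\}.$$
Then $F_0\subseteq F\cap\overline S$ and $|F_0|\le\max(\mu,\operatorname{non}(\mathcal M))$.

*Choosing a set with long gaps.* Let $V$ be an open set that meets $S$, and let $G_0\supseteq G_1\supseteq\cdots$ be dense open subsets of $\overline S$. Since $S$ is crowded, there is $c\in\Omega$ such that
$$c_n(t)\in G_n\quad\text{and}\quad0<d(c_n(t),t)\le\delta_n/2\qquad\text{for all }n\text{ and all }t\in S_n.$$
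Choose an increasing function $h$ with $h(n)>n$ such that, for all $n$ and all $t\in S_n$,
$$c_n(t)\in S_{h(n)},\qquad2\delta_{h(n)}<d(c_n(t),t),\qquad\overline S\cap\bar B(c_n(t),\delta_{h(n)})\subseteq G_n.$$

Put $m_0=0$ and $m_{j+1}=h(m_j)$. By (F6), some $E\in\mathcal E$ misses infinitely many of the intervals $[m_j,m_{j+1})$. Choose $m$ and $s\in S_m$ with $\bar B(s,\delta_m)\subseteq V$, and let $A=(E\cap W)\setminus m$.

If $A$ misses $[m_j,m_{j+1})$ and $a_i$ is the last element of $A$ below $m_j$, then $a_{i+1}\ge h(m_j)\ge h(a_i)$. Since $A$ is infinite, the set
$$L=\{i:a_{i+1}\ge h(a_i)\}$$
is infinite. If $i\in L$ and $e_{a_i}=c_{a_i}$, then the recursion gives $z_{i+1}=c_{a_i}(z_i)$. Also, by $(*)$, every point $z(A,s,e)$ lies in $\bar B(s,\delta_m)$.

*Proof of (2).* If $i\in L$ and $e_{a_i}=c_{a_i}$, then $(*)$ gives $d(z,c_{a_i}(z_i))\le\delta_{h(a_i)}$, so $z\in G_{a_i}$. The set of $e$ such that $e_{a_i}=c_{a_i}$ for infinitely many $i\in L$ is comeager in $\Omega$, so it meets $\Omega_0$. Hence $F_0$ meets $V\cap\bigcap_nG_n$. As $V$ and $(G_n)$ were arbitrary, $F_0$ is nowhere meager in $\overline S$.

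*Proof of (1).* For $T\subseteq L$, define $e^T\in\Omega$ as follows. If $n=a_i$ with $i\in T$, let $e^T_n=c_n$. Otherwise let $e^T_n$ be the inclusion $S_n\to S$.

Suppose that $T$ and $T'$ first differ at $i$. The two recursions reach the same $z_i$, and their next terms are more than $2\delta_{h(a_i)}\ge2\delta_{a_{i+1}}$ apart. By $(*)$, their limits differ. So the Polish space $C_A\cap\bar B(s,\delta_m)$ is uncountable and contains a Cantor set. It is a subset of $F\cap\overline S\cap V$. ∎

We also need to extend filters. Part (2) of the next lemma is the standard construction of non-meager P-filters by Ketonen's method (compare [8]), started from a given filter.

**Lemma 7.** *Let $\mathcal G$ be a filter with a base of size at most $\lambda$, where $\aleph_0\le\lambda<\mathfrak d$.*

1. *$\mathcal G$ extends to a non-meager filter with a base of size at most $\max(\lambda,\mathfrak b)$.*
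2. *If $\operatorname{cof}([\mathfrak d]^\omega,\subseteq)=\mathfrak d$, then $\mathcal G$ extends to a non-meager P-filter.*

*Proof.* (1) We may assume that $\mathcal G$ is meager. By (F6), there is a partition $(I_j)$ of $\omega$ into finite sets such that each member of $\mathcal G$ meets all but finitely many $I_j$. Write $I(H)=\bigcup_{j\in H}I_j$. Let $\mathcal H$ be a non-meager filter with a base of size $\mathfrak b$. Then $\mathcal G$ and the sets $I(H)$, $H\in\mathcal H$, generate a filter with a base of the required size.

To see that this filter is non-meager, let $\Pi$ be a partition of $\omega$ into finite sets. Partition $\omega$ into finite intervals $J_k$ such that each $I(J_k)$ includes a piece of $\Pi$. Some $H\in\mathcal H$ misses infinitely many $J_k$. Then $I(H)$ misses infinitely many pieces of $\Pi$.

(2) Let $\{E_\alpha:\alpha<\lambda\}$ be a base of $\mathcal G$. For $\lambda\le\alpha<\mathfrak d$, fix countable sets $t_\alpha\subseteq\mathfrak d$ and partitions $\Pi_\alpha$ of $\omega$ into finite intervals such that:

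* every countable subset of $\mathfrak d$ is contained in $t_\alpha$ for cofinally many $\alpha$;
* for every partition $\Pi$ of $\omega$ into finite sets, there is $\alpha$ such that almost every interval of $\Pi_\alpha$ includes a piece of $\Pi$.

The first requirement can be met by the hypothesis. The second can be met by the description of $\mathfrak d$ in terms of interval partitions [3, Theorem 2.10].

At stage $\alpha\geq\lambda$, the sets $E_\beta$ with $\beta<\alpha$ generate a filter $\mathcal F_\alpha$ with a base of size less than $\mathfrak d$. Choose $C_0\supseteq C_1\supseteq\cdots$ in $\mathcal F_\alpha$ such that each $E_\beta$ with $\beta\in t_\alpha\cap\alpha$ includes some $C_n$. Choose $u\in\omega^\omega$ that is not eventually dominated by any of the functions $n\mapsto\min((E\cap C_n)\setminus n)$, where $E$ ranges over the base. The set
$$C=\bigcup_n\,(C_n\cap[0,u(n)])$$
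is almost contained in every $C_n$, and it has infinite intersection with every member of $\mathcal F_\alpha$.

Split $C$ into its parts lying in the even-numbered and in the odd-numbered intervals of $\Pi_\alpha$. At least one part still has infinite intersection with every member of $\mathcal F_\alpha$. Let $E_\alpha$ be such a part.

The filter generated by all the $E_\alpha$ is non-meager by (F6) and the choice of the $\Pi_\alpha$. It is a P-filter by the choice of the $t_\alpha$, since $\mathfrak d$ has uncountable cofinality. ∎

### Proof of Theorem C

Split each relation into countably many closed ones. We may thus assume that $\lambda$ is infinite and that $\mathcal R$ consists of at most $\lambda$ closed relations. Work in $\overline Q$ with a complete metric, and write $Q$ as an increasing union of finite sets $Q_n$.

Let $R\in\mathcal R$ have arity $k$. Since $R$ is closed and $Q_n$ is finite and independent, there is $f_R(n)\in\omega$ such that
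$$R\cap\prod_{i=1}^kB(q_i,2^{-f_R(n)})=\emptyset\quad\text{for all pairwise distinct }q_1,\dots,q_k\in Q_n.$$
As $\lambda<\mathfrak d$, there is $g\in\omega^\omega$ with $g(n)\ge n$ that is not eventually dominated by the maximum of any finitely many $f_R$. The sets
$$W_R=\{n:g(n)\ge f_R(n)\},$$
together with the cofinite sets, therefore generate a filter $\mathcal G$ with a base of size at most $\lambda$. If $\lambda<\mathfrak b$, we choose $g$ to eventually dominate every $f_R$, so that $\mathcal G$ is the cofinite filter.

Put $U_n=\bigcup_{q\in Q_n}B(q,2^{-g(n)})$. For a filter $\mathcal F\supseteq\mathcal G$, define
$$F(\mathcal F)=\{y\in\overline Q:\{n:y\in U_n\}\in\mathcal F\}.$$
Each point of $Q$ lies in almost all $U_n$, so $Q\subseteq F(\mathcal F)$.

*The set $F(\mathcal F)$ is independent.* Let $R\in\mathcal R$ have arity $k$, and let $y_1,\dots,y_k\in F(\mathcal F)$ be pairwise distinct. The set
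$$W_R\cap\bigcap_{i=1}^k\{n:y_i\in U_n\}$$
belongs to $\mathcal F$, so it is infinite. Pick $n$ in it such that $2\cdot2^{-g(n)}<d(y_i,y_j)$ for all $i\ne j$. Choose $q_i\in Q_n$ with $d(y_i,q_i)<2^{-g(n)}$. The points $q_i$ are pairwise distinct and $g(n)\ge f_R(n)$. Hence $(y_1,\dots,y_k)\notin R$.

Now take $\mathcal F$ from Lemma 7(1), and apply Lemma 6 with $S=Q$ and $W=\omega$. Since $\mathfrak b\le\operatorname{non}(\mathcal M)$, the set $F=F(\mathcal F)$ satisfies (a) and (b).

Under either additional hypothesis we can instead take $\mathcal F\supseteq\mathcal G$ to be a non-meager P-filter. In the first case this follows from Lemma 7(2), and in the second case $\mathcal G$ is the cofinite filter. Let $S\subseteq F(\mathcal F)$ be countable and crowded. Some $W\in\mathcal F$ is almost contained in each of the sets $\{n:s\in U_n\}$, $s\in S$. By Lemma 6, $F(\mathcal F)\cap\overline S$ is uncountable, so $S$ is not closed in $F(\mathcal F)$. By (F4), $F(\mathcal F)$ is completely Baire. ∎

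### Proof of Corollary D

Let $X$ be the given space, and enlarge each relation to a meager $F_\sigma$ relation. For $R\in\mathcal R$ of arity $n$ and distinct indices $i_1,\dots,i_n$, the set
$$\{x\in X^\omega:(x_{i_1},\dots,x_{i_n})\in R\}$$
is meager. The set of sequences whose range is not dense is also meager. These sets, fewer than $\operatorname{cov}(\mathcal M)$ in number, do not cover $X^\omega$. The range of a sequence outside their union is a countable dense independent set $Q$, and $Q$ is crowded because $X$ is.

Since $\operatorname{cov}(\mathcal M)\le\mathfrak d$, Theorem C applies. It gives an independent set $F$ of size $\mathfrak c$ with a nowhere meager subset $F_0$ of size at most $\max(\lambda,\operatorname{non}(\mathcal M))$. Any set of size $\nu$ between $F_0$ and $F$ is as required. The last assertion follows from the last part of Theorem C. ∎

For example, apply Corollary D to the countably many meager relations on $\mathcal P(\omega)$ which say that a given Boolean intersection of the arguments and their complements is finite. It follows that the least size of a non-meager independent family of subsets of $\omega$, an invariant introduced in [15], is exactly $\operatorname{non}(\mathcal M)$.
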